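# A short proof of the Bergweiler–Liu bound for multipliers of periodic points of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Liu gave lower bounds for the multipliers of periodic points of entire functions, and of fixed points of composite entire functions. Their proof rests on Wiman–Valiron theory and Ahlfors' theory of covering surfaces. We give a short proof of both bounds, in a slightly stronger form, using only textbook complex analysis.

## 1. Introduction

For an entire function $f$, let $f^n$ be its $n$-th iterate, and let $M(r,f)$ and $m(r,f)$ be the maximum and minimum of $|f|$ on $|z|=r$. The *period* of a periodic point always means its least period.

### Known results

Let $f$ and $g$ be transcendental entire functions. Bergweiler [3] proved that $f$ has infinitely many repelling periodic points of each period $n\ge2$, and that $f\circ g$ has infinitely many repelling fixed points. He later showed that the multipliers are unbounded [4, 5], without giving a rate. For functions with a bounded set of singular values, Langley and Zheng [12] bounded the multipliers from below in terms of $\log M(r,f)$, and Benini [2] gave a simple proof that repelling points of all periods exist.

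Bergweiler and Liu [7] obtained a lower bound under a weaker hypothesis:

> **(H)** There are $a>0$ and $b>1$ such that, for every large $r$, some $\rho\in(r,br)$ satisfies $m(\rho,f)\le a$.

Theirs is the only proof of this bound that I know of. It uses eight lemmas, including three from Wiman–Valiron theory and the Ahlfors islands theorem.

### Results

**Theorem 1.** *Let $f$ be a transcendental entire function satisfying (H), and let $n\ge2$. Then there are periodic points $\xi_k\to\infty$ of period $n$ and radii $r_k=(1-o(1))|\xi_k|$ such that*
$$\frac{|(f^n)'(\xi_k)|}{\log M(r_k,f^n)}\to\infty .$$

**Theorem 2.** *Let $f$ and $g$ be transcendental entire functions, with $f$ satisfying (H). Then $f\circ g$ has fixed points $\xi_k\to\infty$ such that*
$$|g(\xi_k)|\sim M(|\xi_k|,g)\qquad\text{and}\qquad \frac{|(f\circ g)'(\xi_k)|}{\log M\big(e^{-6}M(|\xi_k|,g),\,f\big)}\to\infty .$$

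These contain Theorems 1.1 and 1.2 of [7]. There the two quotients are shown to be bounded below by positive constants, and in place of $e^{-6}$ there is a constant depending on $b$. We do not address the conjecture in [7] that (H) can be dropped.

### What is new

The main contribution is the proof. Near suitable points $z_k$ of maximum modulus, $g$ behaves like $g(z_k)e^{ks}$ in a local coordinate $s$. A value of modulus comparable to $|g(z_k)|$ is therefore taken at a row of points. The proof in [7] uses three of these points, and needs the islands theorem to find a univalent branch over a disc around one of them.

We work at a scale where the points are about $2\pi/k$ apart, so that they become dense in the imaginary axis. The islands theorem is then replaced by a simple fact: *a nonconstant entire function takes a purely imaginary value at some noncritical point.* We also solve $g(f(w))=w$ instead of $f(g(z))=z$. No inverse branches are then needed, and one differentiation gives the multiplier. Finally, the little that we need of Wiman–Valiron theory is proved directly, by maximising a weighted modulus.

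Several ideas are borrowed. Exploiting the near-periodicity of $g$ comes from [3, 7], and passing between $f\circ g$ and $g\circ f$ is a standard device (see [5]). Lemma 1 is a weak form of the Wiman–Valiron theorem [11]; other approaches without power series are in [8, 13]. Lemma 2 combines the Harnack argument of [7] (see also [6, 10]) with Zalcman's rescaling [15]. Rescaling was used in place of Ahlfors' theory in [1, 9, 14], to prove that repelling cycles are dense in the Julia set.

### Tools

We use the theorems of Liouville and Hurwitz, Montel's theorem on locally bounded families, and Harnack's inequality. We also use Marty's theorem: a family is normal if the spherical derivatives $h^\#=|h'|/(1+|h|^2)$ are locally uniformly bounded. Schottky's theorem is used once, only to check that the period in Theorem 1 is exactly $n$.

For a transcendental entire function $h$ and any $A>1$,
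$$\frac{\log M(r,h)}{\log r}\to\infty\qquad\text{and}\qquad\frac{M(Ar,h)}{M(r,h)}\to\infty\qquad(r\to\infty).\tag{1}$$
The first limit follows from Cauchy's inequalities. The second follows from the first, because $\log M(r,h)$ is convex in $\log r$.

We write $D(p,r)$ for the open disc with centre $p$ and radius $r$.

## 2. Two rescaling lemmas

**Lemma 1.** *Let $g$ be a transcendental entire function. There are points $z_k\to\infty$ and positive numbers $\delta_k\to0$ with $|g(z_k)|=M(|z_k|,g)\ge1/\delta_k$ such that, for $z=z_k(1+\delta_ks)$,*
$$g(z)\sim g(z_k)e^{ks}\qquad\text{and}\qquad |g(z)|\sim M(|z|,g)$$
*as $k\to\infty$, uniformly for $s$ in any bounded subset of $\mathbb C$.*

*Proof.* Write $M(r)=M(r,g)$ and $N=k^3$. By (1), we can choose $R=R_k$ with $M(R)\ge k^2$ and $M(2R)>3^NM(R)$. Let $z_k$ maximise
$$(3R-|z|)^N|g(z)|\qquad\text{on }|z|\le3R.$$
Put $r=|z_k|$ and $d=3R-r$. Then $d>0$ and $|g(z_k)|=M(r)$. Comparison with the circle $|z|=2R$ gives
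$$M(r)\ge (R/d)^NM(2R)>(3R/d)^NM(R)\ge(3R/d)\,M(R).\tag{2}$$
In particular $M(r)>M(R)\ge k^2$. Hence $z_k\to\infty$ and $r>R$, so $d<2r$. Put $\delta_k=d/(k^2r)$. Then $\delta_k<2/k^2$, and $1/\delta_k\le M(r)$ by (2).

Let $z=z_k(1+\delta_ks)$ with $s$ bounded. Then $3R-|z|=d(1-x)$, where
$$x=\frac{|z|-r}{d}=\frac{|1+\delta_ks|-1}{k^2\delta_k}=\frac{\operatorname{Re}s}{k^2}+O(k^{-4}).$$
For large $k$ we have $x<1$, and the choice of $z_k$ gives
$$|g(z)|\le M(|z|)\le M(r)(1-x)^{-N}=|g(z_k)e^{ks}|\,\big(1+O(1/k)\big).\tag{3}$$
Thus the entire functions
$$G_k(s)=\frac{g(z_k(1+\delta_ks))}{g(z_k)e^{ks}}$$
satisfy $G_k(0)=1$, and $|G_k|\le1+O(1/k)$ on bounded sets. They form a normal family, and by Liouville's theorem every limit function is the constant $1$. So $G_k\to1$ locally uniformly. This is the first asymptotic relation, and the second now follows from (3). ∎

**Lemma 2.** *Let $P_k$ be entire functions and let $p_k,q_k$ be points with $|p_k-q_k|\le\pi$. Suppose that*
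$$L_k:=\log|P_k(p_k)|\to+\infty\qquad\text{and}\qquad\log^+|P_k(q_k)|=o(L_k).$$
*Then, along a subsequence, there are $t_k$ and $\sigma_k$ with $|t_k-p_k|\le5$ and $0<\sigma_k\le16/L_k$ such that the functions*
$$H_k(\zeta)=P_k(t_k+\sigma_k\zeta)$$
*converge locally uniformly to a nonconstant entire function $H$.*

*Proof.* Let $k$ be large, and drop the index from $P,p,q,L$. The function $P$ is nonconstant, so there is a largest disc $D(p,d)$ in which $|P|>1$. Some point $t^*$ on its boundary has $|P(t^*)|=1$. By Harnack's inequality,
$$\log|P(t)|\ge L\,\frac{d-|t-p|}{2d}\qquad\text{for }t\in D(p,d).\tag{4}$$
If $d>4$, then (4) gives $\log|P(q)|\ge(1-\pi/4)L/2$, which is false for large $k$. So $d\le4$. Letting $t\to t^*$ along the radius in (4), we see that the gradient of $\log|P|$ at $t^*$ has length at least $L/8$. This length is $|P'(t^*)|$, so $P^\#(t^*)\ge L/16$.

Let $t_k$ maximise $(1-|t-t^*|)P^\#(t)$ on $|t-t^*|\le1$. Then $|t_k-p|\le5$. Put $\eta=1-|t_k-t^*|$ and $\sigma_k=1/P^\#(t_k)$. Comparison with $t=t^*$ gives $\eta/\sigma_k\ge L/16$, so $\sigma_k\le16/L$.

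If $|\zeta|\le L/32$, then $|\sigma_k\zeta|\le\eta/2$, so the weight $1-|t-t^*|$ is at least $\eta/2$ at $t=t_k+\sigma_k\zeta$. By the choice of $t_k$, it follows that $H_k^\#(\zeta)\le2$. Also $H_k^\#(0)=1$. By Marty's theorem, a subsequence of $(H_k)$ converges to a nonconstant meromorphic function $H$. Since the $H_k$ are entire, so is $H$. ∎

## 3. Proof of Theorem 2

Throughout, $k$ is large.

**Step 1: rescaling $f$.** Take $z_k$ and $\delta_k$ from Lemma 1, and define entire functions $P_k$ by
$$f(e^t)=z_k\big(1+\delta_kP_k(t)\big).$$
By (H), there is $\rho_k$ with $|g(z_k)|<\rho_k<b|g(z_k)|$ and $m(\rho_k,f)\le a$. Choose $p_k,q_k$ on the line $\operatorname{Re}t=\log\rho_k$ such that
$$|p_k-q_k|\le\pi,\qquad |f(e^{p_k})|=M(\rho_k,f),\qquad|f(e^{q_k})|\le a.$$
By Lemma 1 and (1), we have $a\le|z_k|\le\rho_k$ and $1\le1/\delta_k\le\rho_k$. Hence
$$|P_k(p_k)|\ge\frac{M(\rho_k,f)}{\rho_k}-1\qquad\text{and}\qquad|P_k(q_k)|\le2\rho_k .$$
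By (1), Lemma 2 applies, with $L_k\ge\frac12\log M(\rho_k,f)$. We obtain $t_k$, $\sigma_k$ and $H_k\to H$, where
$$|\operatorname{Re}t_k-\log\rho_k|\le5\qquad\text{and}\qquad 0<\sigma_k\le\frac{32}{\log M(\rho_k,f)}\to0.\tag{5}$$
From now on $k$ runs through this subsequence, which we do not renumber. With $W_k(\zeta)=\exp(t_k+\sigma_k\zeta)$, we have
$$f(W_k(\zeta))=z_k\big(1+\delta_kH_k(\zeta)\big).\tag{6}$$

**Step 2: the fixed points.** By Liouville's theorem, $\operatorname{Re}H$ takes both signs. So the connected open set $H(\mathbb C)$ contains an interval of the imaginary axis. Since $H$ has only countably many critical points, there is $\zeta_0$ with
$$H(\zeta_0)\in i\mathbb R\qquad\text{and}\qquad H'(\zeta_0)\ne0.$$

The $H_k$ are uniformly bounded on $D=D(\zeta_0,1)$. By (6) and Lemma 1, with $s=H_k(\zeta)$,
$$Q_k(\zeta):=\frac{g(f(W_k(\zeta)))}{W_k(\zeta)\,e^{kH_k(\zeta)}}\sim g(z_k)e^{-t_k}\qquad\text{uniformly on }D.$$
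By (5), the constants on the right have modulus between $e^{-5}/b$ and $e^5$. So $Q_k$ has a holomorphic logarithm on $D$ that is bounded independently of $k$. Put $\Phi_k=H_k+\frac1k\log Q_k$. Then $\Phi_k\to H$ uniformly on $D$, and
$$g(f(W_k(\zeta)))=W_k(\zeta)\,e^{k\Phi_k(\zeta)}\qquad\text{for }\zeta\in D.\tag{7}$$

Choose integers $j_k$ with $2\pi ij_k/k\to H(\zeta_0)$. By Hurwitz's theorem, there are points $\zeta_k\to\zeta_0$ with $\Phi_k(\zeta_k)=2\pi ij_k/k$. Put
$$w_k=W_k(\zeta_k)\qquad\text{and}\qquad\xi_k=f(w_k).$$
By (7), $g(\xi_k)=w_k$. Thus $\xi_k$ is a fixed point of $f\circ g$.

**Step 3: the estimates.** By (6), $\xi_k=z_k(1+\delta_ks_k)$, where $s_k=H_k(\zeta_k)$ is bounded. So $\xi_k\to\infty$, and Lemma 1 and (5) give
$$M(|\xi_k|,g)\sim|g(\xi_k)|=|w_k|\sim|e^{t_k}|\le e^5\rho_k .$$
This proves the first assertion. It also shows that $\rho_k\ge e^{-6}M(|\xi_k|,g)$.

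Now differentiate (7) at $\zeta_k$, using $W_k'=\sigma_kW_k$ and $e^{k\Phi_k(\zeta_k)}=1$. We get
$$(f\circ g)'(\xi_k)=f'(w_k)\,g'(\xi_k)=1+\frac{k\,\Phi_k'(\zeta_k)}{\sigma_k}.$$
Since $\Phi_k'(\zeta_k)\to H'(\zeta_0)\neq0$, it follows from (5) that, for some constant $c>0$,
$$|(f\circ g)'(\xi_k)|\ge ck\log M(\rho_k,f)\ge ck\log M\big(e^{-6}M(|\xi_k|,g),f\big).$$
This proves the second assertion. ∎

## 4. Proof of Theorem 1

Apply Theorem 2 with $g=f^{n-1}$. For large $k$, define $r_k<|\xi_k|$ by
$$M(r_k,g)=e^{-6}M(|\xi_k|,g).$$
By (1), $r_k/|\xi_k|\to1$. The maximum principle gives
$$M(r_k,f^n)\le M\big(M(r_k,g),f\big)=M\big(e^{-6}M(|\xi_k|,g),f\big),$$
and the multiplier estimate follows.

It remains to show that $\xi_k$ has period $n$ for large $k$. Otherwise infinitely many $\xi_k$ have the same period $\ell<n$, where $\ell$ divides $n$. Write $g=h\circ F$ with $h=f^{\ell-1}$ and $F=f^{n-\ell}$. For these $k$ we have $F(\xi_k)=\xi_k$, so
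$$M(|\xi_k|,g)\sim|g(\xi_k)|=|h(\xi_k)|\le M(|\xi_k|,h).\tag{8}$$

For large $r$, choose points $u$ and $v$ where $|h|$ attains its maximum on the circles $|z|=2r$ and $|z|=3r$, respectively. Suppose that $F$ omits both $u$ and $v$ in $D(0,r)$. Then $(F-u)/(v-u)$ omits $0$ and $1$ there, and has modulus at most $3$ at the origin. Schottky's theorem says that such a function is bounded on $|z|\le r/2$ by an absolute constant $C$. Thus $M(r/2,F)\le(5C+2)r$, which is impossible for large $r$ by (1).

So $F$ takes the value $u$ or $v$ in $D(0,r)$, and therefore
$$M(r,g)\ge M(2r,h)\ge2M(r,h)\qquad\text{for all large }r.$$
The last inequality follows from (1) if $\ell>1$, and is trivial if $\ell=1$, when $h$ is the identity. This contradicts (8). ∎
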